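\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Hz}{\mathcal{H}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof of Cohen's transfer theorems]{A short proof of Cohen's transfer theorems for inner forms of $\GL_n$}
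\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen constructed a surjection from the Bernstein center of $\GL_n(F)$ to that of an inner form $\GL_r(D)$ which preserves matching of orbital integrals. In characteristic zero and for $p>n$, he also found explicit functions matching the units of the parahoric Hecke algebras of $\GL_r(D)$. We derive both matching statements from the Jacquet--Langlands character identity. The second reduces to the substitution $t\mapsto t^{n/r}$ in elementary symmetric polynomials. This eliminates the Kazhdan--Varshavsky theorem and Deligne--Lusztig theory from the proof, and with them the restriction on $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field of residual characteristic $p$, let $D$ be a central division algebra of dimension $d^2$ over $F$, and put $n=rd$. Every test function on $G=\GL_r(D)$ has a partner on $G^*=\GL_n(F)$ with matching orbital integrals, but the existence theorem gives no formula for the partner. Cohen \cite{Coh} obtained formulas for a large class of functions by combining two transfer theorems, one for Bernstein centers and one for parahoric subgroups. We take this pair as the main result of \cite{Coh} and give it a simpler proof.

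In characteristic zero, matching refers to all semisimple classes, as in \cite{Coh}. In positive characteristic, which the matching results of \cite{Coh} exclude, it refers to the regular semisimple classes. See Definition \ref{def:match}.

\begin{theorem}\label{thm:A}
The Jacquet--Langlands correspondence induces a surjective homomorphism $\mf T:\mf Z(G^*)\to\mf Z(G)$ of Bernstein centers. If $f$ and $f^*$ match, then $\mf T(Z^*)*f$ and $Z^**f^*$ match for every $Z^*\in\mf Z(G^*)$.
\end{theorem}

This is \cite[Theorem 1.2]{Coh}. It is proved in Theorems \ref{thm:onto} and \ref{thm:dist} below.

To state the second theorem we recall Cohen's functions. For a compact open subgroup $J$, let $e_J=1_J/\vol(J)$ be the unit of the Hecke algebra of level $J$. (Cohen writes $1_J$ for this unit, which amounts to taking $\vol(J)=1$.) Let $M=\prod_j\GL_{m_j}(F)$ be a Levi subgroup of $G^*$, and let $M^1$ be the subgroup where every block has unit determinant. Choose representatives $S_M$ for the $M$-orbits of facets in the building of $M_{ad}$. For $\sigma\in S_M$, with stabilizer $M_\sigma$, choose a parahoric subgroup $J_\sigma$ of $G^*$ which contains the standard Iwahori subgroup and has the same reductive quotient as $M_\sigma\cap M^1$. The relative Euler--Poincar\'e function is
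\begin{equation}\label{eq:fM}
f_{S_M}=[M:M^1Z(M)]\sum_{\sigma\in S_M}(-1)^{\dim\sigma}\,
\frac{\vol(M_\sigma\cap M^1)}{\vol(M_\sigma/Z(M))}\,e_{J_\sigma},
\end{equation}
where $Z(M)\cap M^1$ has volume $1$ in $Z(M)$.

Now let $J\subset G$ be a parahoric subgroup with block sizes $\lambda=(\lambda_1,\dots,\lambda_l)$, and let $W_\lambda=\prod_j S_{\lambda_j}$ be the Weyl group of its reductive quotient. For $w\in W_\lambda$, let $M_w\subset G^*$ be a Levi subgroup with one block of size $d|c|$ for each cycle $c$ of $w$. Equivalently, the unramified torus of type $w$ is elliptic in $M_w$. Put
\[
F_J=\frac1{|W_\lambda|}\sum_{w\in W_\lambda}f_{S_{M_w}}.
\]

\begin{theorem}\label{thm:B}
For every $F$ and every parahoric subgroup $J\subset G$, the Iwahori-biinvariant function $F_J$ matches $e_J$.
\end{theorem}

For $F$ of characteristic zero and $p>n$ this is \cite[Theorem 1.4]{Coh}. We prove it in section \ref{sec:parahoric}. Let $Z_V$ and $Z_V^*$ be the central distributions attached by Haines \cite{Hai} to an algebraic representation $V$ of ${}^LG$; see section \ref{sec:center}. Since $\mf T(Z_V^*)=Z_V$, the two theorems give \cite[Corollary 1.5]{Coh} for every $p$.

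\begin{cor}
The functions $Z_V*e_J$ and $Z_V^**F_J$ match.
\end{cor}

The only earlier proof of Theorem \ref{thm:B} known to us is Cohen's. It expands $e_J$ in Deligne--Lusztig functions and transfers these by the fundamental lemma of Kazhdan and Varshavsky \cite{KV}, which is the source of the hypothesis on $F$. It then returns to parahoric subgroups through a double coset computation and a combinatorial identity of Laumon. His proof of the matching in Theorem \ref{thm:A} is separate. It uses the existence of transfer, Kazhdan's density theorem, and a vanishing lemma of Badulescu.

We invoke none of these results. A single integral identity shows that matching can be tested on representations induced from discrete series (Proposition \ref{prop:crit}). On such a representation the Bernstein center acts by a scalar, and the trace of $e_J$ is a coefficient of a product of elementary symmetric polynomials. Both theorems can then be read off. The deep input that remains is the Jacquet--Langlands correspondence for discrete series \cite{DKV,Bad02}, which is already needed to define $\mf T$. Its proof is global, so we do not claim a purely local argument.

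Several of the ideas are not new. Comparing orbital integrals through traces, by induction on Levi subgroups, goes back to \cite{DKV}; see also \cite{Bad03}. The character identity for induced representations is in \cite{Bad07}. The use of power sums to prove that $\mf T$ is onto is Cohen's. Symmetric functions were used to organize parahoric orbital integrals on $\GL_n(F)$ by Waldspurger \cite{Wal} and by Kivinen and Tsai \cite{KT}. A related rule $\lambda\mapsto d\lambda$ for germs of characters is due to Prasad and to Henniart and Vign\'eras; see \cite{HV}. Our contribution is the trace computation which replaces \cite{KV}, and the resulting direct route to both theorems.

Cohen's characterization of the Local Langlands Correspondence (LLC) for $G$, \cite[Theorem 1.1]{Coh}, is recovered along the way in Proposition \ref{prop:llc}. His supplementary result on cocenters plays no part in the matching theorems and is not discussed.

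\section{Notation}

We write $\varpi$ for a uniformizer of $F$ and $q$ for the order of the residue field. Representations are smooth and complex. A character of $F^\times$ is viewed as a character of each $\GL_m(D)$ through the reduced norm, and $\nu=|\cdot|_F$. Normalized parabolic induction is written $\pi_1\times\dots\times\pi_k$. A \emph{discrete series} representation is an irreducible essentially square-integrable one. The supercuspidal support $\supp\pi$ of an irreducible representation is a multiset of supercuspidal representations. We write $\Hz(G)$ for the space of locally constant, compactly supported functions on $G$. The Haar measures on $G$ and $G^*$ are arbitrary. Statements made for $D$ apply to every central division algebra over $F$, including $F$ itself.

\section{Discrete Series and LLC for $\GL_r(D)$}

\subsection{Supercuspidal Supports}\label{sec:supp}

The Jacquet--Langlands correspondence \cite{DKV,Bad02} is the bijection $\JL$ from the discrete series of $\GL_m(D)$ to that of $\GL_{md}(F)$ such that the characters satisfy
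\begin{equation}\label{eq:JL}
\Theta_{\JL(\delta)}(g^*)=(-1)^{md-m}\,\Theta_\delta(g)
\end{equation}
whenever $g$ and $g^*$ have the same separable reduced characteristic polynomial. It commutes with twisting by characters of $F^\times$.

We also need the classification of discrete series, from \cite[\S9]{Zel} for $F$ and from \cite[B.2.b]{DKV} and \cite[\S2]{Tad} for $D$. Over $F$, the discrete series are indexed bijectively by pairs $(\rho,l)$, where $\rho$ is a supercuspidal representation of some $\GL_a(F)$ and $l\geq1$. The corresponding representation $Q(\rho,l)$ has support $\{\rho,\nu\rho,\dots,\nu^{l-1}\rho\}$. It lies in the image of $\JL$ when $d\mid al$, that is, when $l$ is a multiple of $s=s(\rho)=d/\gcd(a,d)$. The representation $\rho_D=\JL^{-1}Q(\rho,s)$ is supercuspidal, and
\begin{equation}\label{eq:seg}
\supp \JL^{-1}Q(\rho,ks)=\{\rho_D,\nu^s\rho_D,\dots,\nu^{(k-1)s}\rho_D\}.
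\end{equation}

It follows that $\rho\mapsto\rho_D$ is a bijection, commuting with twists, from the supercuspidal representations of all the $\GL_a(F)$ to those of all the $\GL_m(D)$. Let $\mf t$ be the map on multisets which replaces each $\rho_D$ by $\rho,\nu\rho,\dots,\nu^{s(\rho)-1}\rho$. Then \eqref{eq:seg} gives
\begin{equation}\label{eq:supp}
\mf t(\supp\delta)=\supp\JL(\delta)\qquad\text{for every discrete series }\delta.
\end{equation}

\subsection{Langlands Parameters}

This subsection is not needed for Theorems \ref{thm:A} and \ref{thm:B}. Let $\rec^*$ be the LLC for the groups $\GL_m(F)$; see \cite[\S2]{Hen}. It commutes with twists. It maps the discrete series bijectively onto the indecomposable Frobenius-semisimple Weil--Deligne representations, with the supercuspidals going onto the irreducible ones. The restriction of $\rec^*(\pi)$ to the Weil group $W_F$ is $\bigoplus_{\rho\in\supp\pi}\rec^*(\rho)$.

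\begin{proposition}\label{prop:llc}
There is a unique family of maps $\rec_r$ on the irreducible representations of the groups $\GL_r(D)$ which equals $\rec^*\circ\JL$ on discrete series and takes Langlands quotients to direct sums. The map $\rec_r$ commutes with twists, and is a bijection onto the $n$-dimensional parameters whose indecomposable summands have dimension divisible by $d$. Moreover
\begin{equation}\label{eq:WF}
\rec_r(\pi)|_{W_F}=\bigoplus_{\rho\in\mf t(\supp\pi)}\rec^*(\rho).
\end{equation}
These restrictions form the unique family which is compatible with $\JL$ and takes irreducible subquotients of parabolic inductions to direct sums.
\end{proposition}

\begin{proof}
The Langlands classification identifies irreducible representations with multisets $\{\delta_i\}$ of discrete series, compatibly with twists. We are forced to send $\{\delta_i\}$ to $\bigoplus_i\rec^*\JL(\delta_i)$. This is a bijection onto the stated set because the decomposition into indecomposables is unique. Formula \eqref{eq:WF} follows from \eqref{eq:supp}. Its right side is additive in the support, so it is compatible with induction. Finally, a family compatible with induction is determined by its values on supercuspidals, and $\JL$ prescribes these.
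\end{proof}

\begin{Remark}
By \eqref{eq:WF}, the restrictions to $W_F$ are exactly the $n$-dimensional sums of blocks $\tau\oplus\nu\tau\oplus\dots\oplus\nu^{s-1}\tau$, with $\tau$ irreducible and $s=d/\gcd(d,\dim\tau)$. Such a block lies in $\GL_{md/s}(\C)^s$, where $m=s\dim\tau/d$ is prime to $s$. The description of the image by Levi subgroups in \cite[Theorem 1.1]{Coh} must be read in this way, since factoring through the Levi subgroup with $m=r$ and $s=1$ is no condition.
\end{Remark}

\section{The Map of Bernstein Centers}\label{sec:center}

The group $\C^\times$ of unramified characters of $F^\times$ acts on supercuspidal representations with finite stabilizers, so each orbit $L$ is a variety isomorphic to $\C^\times$. The supercuspidal supports of $G$ form a variety $\mf X_G$. Its connected components are the products $\prod_L\Sym^{k_L}L$, where $k_L$ is the number of members of the support which lie in $L$. By \cite{Ber}, $\mf Z(G)$ is the ring of regular functions on $\mf X_G$, and for irreducible $\pi$ we have
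\begin{equation}\label{eq:center}
\tr\pi(Z*f)=Z(\supp\pi)\,\tr\pi(f).
\end{equation}

\begin{theorem}\label{thm:onto}
The map $\mf t:\mf X_G\to\mf X_{G^*}$ is a morphism, and the homomorphism $\mf T:Z^*\mapsto Z^*\circ\mf t$ from $\mf Z(G^*)$ to $\mf Z(G)$ is surjective.
\end{theorem}

By \eqref{eq:supp} for supercuspidal $\delta$, this $\mf T$ is the map defined in \cite{Coh}.

\begin{proof}
The equivariant bijection $\rho\mapsto\rho_D$ identifies the orbits for $F$ with those for $D$, as varieties. On the orbit $L$ of $\rho$, with stabilizer of order $b$, take the coordinate $z(\chi\rho)=\chi(\varpi)^b$. Twisting by $\nu$ multiplies $z$ by $c=q^{-b}$, and $s(\rho)$ has a constant value $s_L$ on $L$. So $\mf t$ sends the component indexed by $(k_L)$ to the one indexed by $(s_Lk_L)$, by a product of morphisms
\[
\Sym^k\C^\times\to\Sym^{sk}\C^\times,\qquad \{z_i\}\mapsto\{c^jz_i:0\leq j<s\}.
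\]
For $m\in\Z$, the $m$-th power sum pulls back to $(1+c^m+\dots+c^{(s-1)m})\sum_iz_i^m$, and the scalar is positive. These power sums generate the symmetric Laurent polynomials, so the pullback is onto for each component. Distinct components of $\mf X_G$ go to distinct components of $\mf X_{G^*}$, so $\mf T$ is onto.
\end{proof}

For an algebraic representation $V$ of ${}^LG={}^LG^*$, let $Z_V(\pi)$ be the trace of a geometric Frobenius on the inertia invariants of $V$, where $W_F$ acts through the parameter of $\pi$. Define $Z_V^*$ in the same way for $G^*$. It is a regular function on $\mf X_{G^*}$, because unramified twists of the summands of a parameter leave inertia unchanged and rescale Frobenius on each summand. Formula \eqref{eq:WF} says that $Z_V=Z_V^*\circ\mf t$, which proves the following.

\begin{cor}
We have $Z_V=\mf T(Z_V^*)$. \qed
\end{cor}

\section{Matching of Orbital Integrals}

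\subsection{A Trace Criterion}

Let $X_n$ be the space of monic separable polynomials of degree $n$ over $F$ with nonzero constant term. Let $X_n^D$ be the open and closed subset where every irreducible factor has degree divisible by $d$. The reduced characteristic polynomial identifies the regular semisimple classes of $G^*$ with $X_n$, and those of $G$ with $X_n^D$; see \cite[\S2.1]{BR}. In either group the centralizer attached to $x$ is $T_x=(F[u]/x)^\times$. We give its maximal compact subgroup volume $1$. The orbital integral $O_x(f)$ is then a locally constant function of $x$. For $f\in\Hz(G)$ we set $O_x(f)=0$ if $x\notin X_n^D$.

\begin{definition}\label{def:match}
Functions $f\in\Hz(G)$ and $f^*\in\Hz(G^*)$ \emph{match} if $O_x(f^*)=O_x(f)$ for all $x\in X_n$.
\end{definition}

In characteristic zero this is equivalent to Cohen's definition, by \cite[Proposition 2]{Kot}; see \cite[\S2.2]{CH} for a detailed account. That is, it implies for every semisimple $\gamma^*\in G^*$ that
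\[
O_{\gamma^*}(f^*)=(-1)^{\rank_FG^*_{\gamma^*}-\rank_FG_\gamma}\,O_\gamma(f)
\]
if $\gamma^*$ comes from $\gamma\in G$, with compatible measures on the centralizers, and that $O_{\gamma^*}(f^*)=0$ otherwise. Cohen makes the same reduction.

Characters of representations of finite length are locally integrable functions (\cite{HC}, and \cite{Bad03,Lem} in positive characteristic). For $x\in X_n$ with roots $\xi_i$, put $\Delta(x)=|\prod_{i\neq j}(1-\xi_i/\xi_j)|_F^{1/2}$, and set
\[
\theta_\pi(x)=\Delta(x)\Theta_\pi(x),\qquad o_f(x)=\Delta(x)O_x(f).
\]
For $G$, both are taken to be zero off $X_n^D$. On the regular part of a torus $T_x$, the characteristic polynomial is a covering of an open subset of $X_n$, with group $\mathrm{Aut}_F(F[u]/x)$. By Skolem--Noether this group is the Weyl group of $T_x$, in $G$ as well as in $G^*$. Let $dx$ be the measure on $X_n$ for which these coverings locally preserve measure. For both groups, the Weyl integration formula then reads
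\begin{equation}\label{eq:weyl}
\tr\pi(f)=\int_{X_n}\theta_\pi(x)\,o_f(x)\,dx,
\end{equation}
and the integral converges absolutely. Van Dijk's formula for induced characters \cite{vD} reads
\begin{equation}\label{eq:vD}
\theta_{\pi_1\times\dots\times\pi_k}(x)=\sum_{x=x_1\cdots x_k}\theta_{\pi_1}(x_1)\cdots\theta_{\pi_k}(x_k).
\end{equation}
Here $\pi_i$ is a representation of $\GL_{n_i}(F)$, respectively $\GL_{n_i/d}(D)$, and the sum is over ordered factorizations with $x_i\in X_{n_i}$.

\begin{definition}
A \emph{test pair} $(\pi^*,\pi)$ of type $(n_1,\dots,n_k)$, where $\sum n_i=n$, is formed as follows. Take discrete series $\delta_i^*$ of $\GL_{n_i}(F)$ and put $\pi^*=\delta_1^*\times\dots\times\delta_k^*$. If $d$ divides every $n_i$, put $\pi=\delta_1\times\dots\times\delta_k$ with $\JL(\delta_i)=\delta_i^*$. Otherwise put $\pi=0$.
\end{definition}

\begin{proposition}\label{prop:crit}
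The functions $f$ and $f^*$ match if and only if
\[
\tr\pi^*(f^*)=(-1)^{n-r}\tr\pi(f)\qquad\text{for every test pair }(\pi^*,\pi).
\]
\end{proposition}

\begin{proof}
Every factor of a polynomial in $X_n^D$ has degree divisible by $d$ and comes from the inner form. So \eqref{eq:JL} and \eqref{eq:vD} give $\theta_{\pi^*}=(-1)^{n-r}\theta_\pi$ on $X_n^D$, including when $\pi=0$. Put $h=o_{f^*}-o_f$. By \eqref{eq:weyl},
\begin{equation}\label{eq:key}
\tr\pi^*(f^*)-(-1)^{n-r}\tr\pi(f)=\int_{X_n}\theta_{\pi^*}(x)\,h(x)\,dx.
\end{equation}
This proves the ``only if'' part.

Conversely, suppose that all these integrals vanish and that $h\neq0$. Among the polynomials where $h$ is nonzero, choose $y=y_1\cdots y_k$ with the largest number $k$ of irreducible factors, and put $n_i=\deg y_i$. Let $A_i$ be the multiplicative group of a central division algebra of dimension $n_i^2$ over $F$. Its regular semisimple classes form the set $Y_i$ of irreducible polynomials in $X_{n_i}$. Define a class function $H$ on $A=\prod_iA_i$ by
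\[
H(a_1,\dots,a_k)=\frac{h(x_1\cdots x_k)}{\prod_i\Delta(x_i)\vol(A_i/T_{x_i})},
\]
where $x_i$ is the reduced characteristic polynomial of $a_i$. It is defined and locally constant where $x_1\cdots x_k$ is separable, which is an open set of full measure.

Let $\tau=\boxtimes_i\tau_i$ be an irreducible unitary representation of $A$. It is finite-dimensional and smooth, as $A$ is compact modulo its center. Take $\delta_i^*=\JL(\tau_i)$, using the correspondence for $A_i$. By the maximality of $k$, if $h(x)\neq0$ then all the $x_i$ in \eqref{eq:vD} are irreducible. Multiplication of distinct irreducible polynomials locally preserves measure, because $T_x=\prod_iT_{x_i}$. Hence \eqref{eq:vD}, \eqref{eq:JL}, and Weyl integration on $A$ give
\begin{align*}
(-1)^{n-k}\int_{X_n}\theta_{\pi^*}\,h\,dx
&=\int_{Y_1\times\dots\times Y_k}h(x_1\cdots x_k)\prod_i\theta_{\tau_i}(x_i)\,dx_1\cdots dx_k\\
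&=\int_AH(a)\tr\tau(a)\,da.
\end{align*}
To justify the convergence, first take $\tau$ trivial and replace $h$ by $|h|$. All terms are then nonnegative, and the computation gives $\int_A|H|=\int|\theta_{\pi^*}h|<\infty$. The general case follows since $|\tr\tau(a)|\leq\dim\tau$.

Thus the operator $\tau(H)$ has trace zero. It is a scalar by Schur's lemma, so it vanishes. The irreducible unitary representations of a locally compact group separate its integrable functions (Gelfand--Raikov), so $H=0$ almost everywhere. But $H$ is nonzero near an element with characteristic polynomials $(y_1,\dots,y_k)$, a contradiction.
\end{proof}

\subsection{Matching for Central Distributions}

\begin{theorem}\label{thm:dist}
If $f$ and $f^*$ match and $Z^*\in\mf Z(G^*)$, then $\mf T(Z^*)*f$ and $Z^**f^*$ match.
\end{theorem}

\begin{proof}
Let $(\pi^*,\pi)$ be a test pair. All irreducible subquotients of $\pi^*$ have the same support $\mf x$. By \eqref{eq:supp}, $\mf t$ sends the support of each irreducible subquotient of $\pi$ to $\mf x$. So by \eqref{eq:center}, the two convolutions multiply both sides of the identity in Proposition \ref{prop:crit} by $Z^*(\mf x)$.
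\end{proof}

\subsection{Matching for Parahoric Subgroups}\label{sec:parahoric}

We use two standard facts about $\GL_m(D)$ \cite{Bor,Cas}. An irreducible representation has a nonzero Iwahori-fixed vector if and only if its support consists of unramified characters of $D^\times$. The Steinberg representation $\St_m$ has a one-dimensional space of Iwahori-fixed vectors, and no nonzero vector fixed by a larger parahoric subgroup.

Call a discrete series representation \emph{special} if it has a nonzero Iwahori-fixed vector. By \eqref{eq:seg}, the special representations of $\GL_m(D)$ form a single orbit under unramified twists, so they are the unramified twists of $\St_m$. The Steinberg character of $\GL_d(F)$ is $(-1)^{d-1}$ on the elliptic set, so $\JL$ sends the trivial character of $D^\times$ to $\St_d=Q(\nu^{(1-d)/2},d)$. Hence $\rho_D$ is an unramified character of $D^\times$ exactly when $\rho$ is an unramified character of $F^\times$. By \eqref{eq:supp}, \emph{$\delta$ is special if and only if $\JL(\delta)$ is special.}

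Let $E_m$ be the $m$-th elementary symmetric polynomial in $t=(t_1,\dots,t_k)$, and write $E_\lambda=\prod_jE_{\lambda_j}$.

\begin{lemma}\label{lem:fixed}
Let $J\subset\GL_r(D)$ be a parahoric subgroup with block sizes $\lambda$. Let $\pi=\delta_1\times\dots\times\delta_k$, where $\delta_i$ is a discrete series of $\GL_{r_i}(D)$ and $\sum r_i=r$. If every $\delta_i$ is special, then $\tr\pi(e_J)$ is the coefficient of $t_1^{r_1}\cdots t_k^{r_k}$ in $E_\lambda$. Otherwise $\tr\pi(e_J)=0$.
\end{lemma}

\begin{proof}
We may assume that $J$ is the standard parahoric subgroup of $\GL_r(\Oh_D)$ with blocks $\lambda$. Let $P$ be the parabolic subgroup from which $\pi$ is induced. By the Iwasawa and Bruhat decompositions, the double cosets $PwJ$ are represented by permutation matrices. They correspond to the matrices $(a_{ij})$ of nonnegative integers with row sums $r_i$ and column sums $\lambda_j$. The image of $P\cap wJw^{-1}$ in the Levi quotient is $\prod_iJ_i$, where $J_i\subset\GL_{r_i}(D)$ is parahoric with block sizes $(a_{ij})_j$. So $PwJ$ contributes $\prod_i\dim\delta_i^{J_i}$ to $\dim\pi^J=\tr\pi(e_J)$. This product is $1$ if every $\delta_i$ is special and every $a_{ij}$ is $0$ or $1$, and it is $0$ otherwise. The matrices of zeros and ones with the given row and column sums are counted by the stated coefficient.
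\end{proof}

Put $P_m=(-1)^{m-1}\sum_it_i^m$. Since $\sum_{m\geq0}E_mu^m=\prod_i(1+t_iu)$, we have $\log\sum_{m\geq0}E_mu^m=\sum_{m\geq1}P_mu^m/m$. Expanding the logarithm, and then the exponential, gives the classical identities
\begin{align}
P_m&=\sum_{\ell\geq1}\ \sum_{\alpha_1+\dots+\alpha_\ell=m}(-1)^{\ell-1}\frac m\ell\,E_\alpha
\qquad(\text{all }\alpha_i\geq1),\label{eq:log}\\
E_m&=\frac1{m!}\sum_{w\in S_m}\ \prod_{c\text{ a cycle of }w}P_{|c|}.\label{eq:exp}
\end{align}
As we shall see, the first is the definition of $f_{S_M}$ and the second is that of $F_J$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We check the identity of Proposition \ref{prop:crit} for a test pair $(\pi^*,\pi)$ of type $(n_1,\dots,n_k)$. If some $\delta_i^*$ is not special, both traces vanish by Lemma \ref{lem:fixed}. So suppose that all are special, and write $[R]$ for the coefficient of $t_1^{n_1}\cdots t_k^{n_k}$ in a polynomial $R$. Put $t^d=(t_1^d,\dots,t_k^d)$. For a parahoric subgroup $J^*\subset G^*$ with block sizes $\alpha$, the lemma gives
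\begin{equation}\label{eq:traces}
\tr\pi^*(e_{J^*})=[E_\alpha(t)],\qquad \tr\pi(e_J)=[E_\lambda(t^d)].
\end{equation}
The second formula also holds if some $n_i$ is not divisible by $d$, as both sides are then zero.

We claim that for $M=\prod_j\GL_{m_j}(F)$,
\begin{equation}\label{eq:EP}
\tr\pi^*(f_{S_M})=\Big[\prod_jP_{m_j}(t)\Big].
\end{equation}
By \eqref{eq:traces}, it suffices to show that \eqref{eq:fM} becomes $\prod_jP_{m_j}$ when each $e_{J_\sigma}$ is replaced by $E_\alpha$, with $\alpha$ the block sizes of $J_\sigma$. The resulting sum is a product over the factors of $M$, so we may take $M=\GL_m(F)$. We count as in \cite[Lemma 5.2.2]{Lau}. A facet $\sigma$ of dimension $\ell-1$ is a lattice chain of period $\ell$. Its orbit is given by the dimensions $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of the successive quotients, up to rotation. The group $M_\sigma/Z(M)(M_\sigma\cap M^1)$ is the group of rotations fixing $\alpha$; let $b$ be its order. Since $[M:M^1Z(M)]=m$, the coefficient of $e_{J_\sigma}$ in \eqref{eq:fM} is $(-1)^{\ell-1}m/b$. Sharing this equally among the $\ell/b$ distinct rotations of $\alpha$ gives \eqref{eq:log}, and the claim follows.

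Finally, $P_{dm}(t)=(-1)^{(d-1)m}P_m(t^d)$, and the cycle lengths of any $w\in W_\lambda$ add up to $r$. So \eqref{eq:EP}, \eqref{eq:exp} and \eqref{eq:traces} give
\begin{align*}
\tr\pi^*(F_J)&=\frac1{|W_\lambda|}\sum_{w\in W_\lambda}\Big[\prod_cP_{d|c|}(t)\Big]
=\frac{(-1)^{n-r}}{|W_\lambda|}\sum_{w\in W_\lambda}\Big[\prod_cP_{|c|}(t^d)\Big]\\
&=(-1)^{n-r}[E_\lambda(t^d)]=(-1)^{n-r}\tr\pi(e_J).\qedhere
\end{align*}
\end{proof}

\begin{Remark}
The proof also gives a matching function with integer coefficients. Write $(-1)^{n-r}E_\lambda(t^d)=\sum_\alpha c_\alpha E_\alpha(t)$ in $n$ variables, where $\alpha$ runs over the partitions of $n$ and $c_\alpha\in\Z$. Let $J^*_\alpha\subset G^*$ be the standard parahoric subgroup with blocks $\alpha$. By \eqref{eq:traces} alone, $e_J$ matches $\sum_\alpha c_\alpha e_{J^*_\alpha}$. For example, if $D$ is a quaternion algebra and $J=\GL_2(\Oh_D)$, then $E_2(t^2)=E_2^2-2E_3E_1+2E_4$, so $e_J$ matches
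\[
e_{J^*_{(2,2)}}-2e_{J^*_{(3,1)}}+2e_{J^*_{(4)}}.
\]
\end{Remark}

\end{document}
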